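\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tc}{\tilde{\chi}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Spatially averaged quantum energy inequalities]
{On spatially averaged quantum energy inequalities in three spacetime dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy density of the free scalar or Dirac field in $2+1$
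dimensions, averaged at a fixed time against an integrable weight $N\geq0$,
is bounded below if and only if $\sqrt N$ belongs to the Sobolev space
$H^{3/2}$. For massless fields the best bound is comparable to the square of
the homogeneous Sobolev norm. This disproves the expectation of Ford, Helfer
and Roman that such bounds exist only in $1+1$ dimensions. For the scalar
field in $3+1$ dimensions we show that the divergence found by these authors
is exactly of logarithmic order, both in a momentum cutoff and in the length
of an additional time average.
\end{abstract}
\maketitle

\section{Introduction}

Let $T_\Psi(t,x)$ be the normal ordered energy density of a free quantum field
on Minkowski space $\R\times\R^d$, in a state $\Psi$. It can be negative
\cite{egj}, but its averages over time have lower bounds independent of $\Psi$
\cite{fr,fe}. We study averages over space alone. For a weight $N\geq 0$ set
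\[Q(N):=-\inf_\Psi\int_{\R^d}N(x)T_\Psi(0,x)\,dx\in[0,\infty].\]
For the massless scalar field with $d=1$, Flanagan \cite{fl} found
$Q(f^2)=\frac1{6\pi}\int f'^2$; see \cite{vo,fh} for Dirac fields and
conformal theories. For $d=3$ there is no lower bound, by work of Helfer
\cite{he} and of Ford, Helfer and Roman \cite{fhr}. In the last section of
\cite{fhr}, counterexamples are said to be likely for every $d\geq2$.
We show that for $d=2$ the opposite is true, and we find all the weights for
which a bound exists. Write $\|f\|_{3/2}^2:=\int|k|^3|\hat f(k)|^2dk$.

\begin{theorem}\label{thmain}
Let $d=2$, and consider the minimally coupled scalar field or the Dirac field,
of mass $m\geq0$. There are absolute constants $c,C>0$ such that for every
$0\leq N\in L^1(\R^2)$, with $f:=\sqrt N$,
\[c\|f\|_{3/2}^2-Cm^3\|f\|_{L^2}^2\leq Q(N)\leq C\|f\|_{3/2}^2.\]
In particular, $Q(N)$ is finite if and only if $\sqrt N\in H^{3/2}(\R^2)$.
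\end{theorem}

The fields and the class of states are described in Section \ref{secback}.
The states of \cite{fhr} have arbitrarily negative energy density throughout a
given ball in $\R^3$. Rescaling a bump function in Theorem \ref{thmain}
excludes this in the plane.

\begin{cor}
Let $d=2$. In any state and at any time, every disc of radius $L$ contains a
point where $T_\Psi\geq-CL^{-3}$.
\end{cor}

The function $s\mapsto s_+^a$, $a>0$, is locally in $H^{3/2}(\R)$ exactly when
$a>1$. So smoothness of the weight is neither necessary nor sufficient:

\begin{cor}
Let $d=2$. Then $Q(e^{-|x|^2})$ is finite, while $Q(x_1^2e^{-|x|^2})=\infty$.
For $a>0$, $Q\bigl((1-|x|^2)_+^a\bigr)$ is finite if and only if $a>2$.
\end{cor}

For $d=3$, the averages constructed in \cite{fhr} diverge like $\log\Lambda$,
where $\Lambda$ is a momentum cutoff. The authors ask whether a faster
divergence can occur. They also ask whether the bound for an additional average
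over a time $1/\Lambda$ diverges at the same rate. We answer both questions,
up to constant factors.

\begin{theorem}\label{thfour}
Consider the scalar field of mass $m\geq0$ with $d=3$. Let $N=f^2$, where
$f\geq0$ is a non-zero Schwartz function, and let $\gamma\in C_c^\infty(\R)$ be
real with $\int\gamma^2=1$. Define $Q_\Lambda$ like $Q(N)$, using only states
whose particles have momenta $|\xi|\leq\Lambda$, and set
\[Q'_\Lambda:=-\inf_\Psi\iint\Lambda\gamma(\Lambda t)^2N(x)T_\Psi(t,x)\,dx\,dt,\]
the infimum being over all states. There are $c,C>0$, depending on
$f,\gamma,m$, such that $Q_\Lambda$ and $Q'_\Lambda$ both lie between
$c\log\Lambda$ and $C\log\Lambda$ for large $\Lambda$.
\end{theorem}

Here is the plan of the proof of Theorem \ref{thmain}, which we give first for
the scalar field. We split the energy into wave packets, and on each packet we
compare $f$ with its tangent plane. A constant weight produces no negative
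energy. The contribution of the slope looks divergent, but its leading part is
cancelled by the uncertainty principle, and the rest is summable because
$f\geq0$. For the converse we create pairs of particles in orthogonal wave
packets. This bounds a weighted square function of $N$ by $Q(N)$, and the last
step recovers the Sobolev norm of $\sqrt N$ from the square function.

The power $|k|^3$ is known from second order perturbation theory for the
Casimir energy of slightly curved surfaces \cite{fw}. That computation concerns
weights close to a positive constant, and gives no inequality. We are not aware
of an earlier fixed-time bound for localized weights when $d\geq2$.

\section{Background}\label{secback}

Throughout, $d\in\{2,3\}$. The Fourier transform is unitary, $\|\cdot\|$ is the
$L^2$ norm or the Fock space norm, and inner products are antilinear in the
first variable. The \emph{spectrum} of a function is the support of its Fourier
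transform. Let $\cS$ be the space of functions with Fourier transform in
$C_c^\infty(\R^d\setminus\{0\})$. We identify a function of $\xi$ with the
corresponding Fourier multiplier, and we set $\omega:=(|\xi|^2+m^2)^{1/2}$ and
$\jx:=(1+|x|^2)^{1/2}$.

By a \emph{state} we mean a unit vector in Fock space, obtained from the vacuum
$\Omega$ by a polynomial in creation operators of elements of $\cS$. Such
vectors are dense in the unit sphere, and $T_\Psi(t,\cdot)$ is a Schwartz
function. Lower bounds on the energy pass to mixtures of states and to limits
of their energy densities.

\subsection{The scalar field}
To $z\in\cS$ corresponds the real solution $\phi$ of the Klein-Gordon equation
with initial data
\[\omega\phi=\sqrt2\re w,\qquad\partial_t\phi=\sqrt2\im w,
\qquad w:=\omega^{1/2}z.\]
Time evolution is $z\mapsto e^{-it\omega}z$. The multiplier
$R:=(i\xi,m)/\omega$ is an isometry from $L^2(\R^d)$ into
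$L^2(\R^d,\C^{d+1})$ which preserves real functions. The classical energy
density $\frac12((\partial_t\phi)^2+|\nabla\phi|^2+m^2\phi^2)$, integrated
against $N=f^2$, is the real quadratic form
\begin{equation}\label{eqH}
H(z)=\|fR\re w\|^2+\|f\im w\|^2.
\end{equation}

A functional $X(z)=\langle X_-,z\rangle+\langle z,X_+\rangle$ with
$X_\pm\in L^2$ is quantized as $\hat X:=a(X_-)+a^*(X_+)$, where
$[a(u),a^*(v)]=\langle u,v\rangle$. The normal ordered expectation of $|X|^2$
in the state $\Psi$ is
\begin{equation}\label{eqwick}
\E|X|^2=\|\hat X\Psi\|^2-\|X_+\|^2=\|\hat X^*\Psi\|^2-\|X_-\|^2.
\end{equation}
It depends only on the restriction of $X$ to the finite-dimensional subspace of
$\cS$ from which $\Psi$ is built. Diagonalizing, we find finitely many
$\lambda_n\in\R$ and $z_n$ in this subspace with
$\E|X|^2=\sum\lambda_n|X(z_n)|^2$. We set $\E B:=\sum\lambda_nB(z_n)$ for any
real quadratic form $B$ on $\cS$, so that $\int NT_\Psi(0,\cdot)=\E H$. Thus
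$\E$ commutes with every decomposition of $H$ into an integral of squares.

We need the following version of the uncertainty principle.

\begin{lemma}\label{lemunc}
Let $X,Y$ be functionals with $Y_-=Y_+=u$, and let $s:=\|\hat X\Psi\|$. Then
\[\E|Y|^2\geq-\|X_--u\|^2-2\|u\|\|X_+\|-4s\|X_-\|-4s^2.\]
\end{lemma}
\begin{proof}
The operator $\hat Y$ is symmetric, and
$[\hat X,\hat Y]=\langle X_-,u\rangle-\langle u,X_+\rangle$. By
\eqref{eqwick}, $\|\hat X^*\Psi\|\leq s+\|X_-\|$. Taking the expectation of
the commutator,
\begin{align*}
2\re\langle X_-,u\rangle-2\|u\|\|X_+\|&\leq2\|\hat Y\Psi\|(2s+\|X_-\|)\\
&\leq\|\hat Y\Psi\|^2+(2s+\|X_-\|)^2.
\end{align*}
Now use $\E|Y|^2=\|\hat Y\Psi\|^2-\|u\|^2$.
\end{proof}

\subsection{The Dirac field}
Let $d=2$ and $D:=\sigma_1\xi_1+\sigma_2\xi_2+m\sigma_3$ on $L^2(\R^2,\C^2)$,
where $\sigma_i$ are the Pauli matrices. Its spectral projections are
$P_\pm=\frac12(1\pm D/\omega)$. The energy density
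$\re(\psi^*D\psi)$ of the field $\psi$, integrated against $N$, is the
quantization of the form of
\begin{equation}\label{eqh}
h:=\tfrac12(ND+DN)=fDf.
\end{equation}
The second equality holds for $f\in H^{3/2}$ by the Leibniz rule. For $m=0$ and
smooth $N>0$, the operator $fDf$ is the Dirac operator of the conformal metric
$N^{-2}dx^2$, transported isometrically to the flat $L^2$ space; see \cite{hi},
and \cite[Section 3]{lm} for this form of conformal covariance.

A state determines a self-adjoint operator $\Gamma$ of finite rank, with range
in $\cS$, by
$\langle u,(P_-+\Gamma)v\rangle=\langle\Psi,\psi^*(v)\psi(u)\Psi\rangle$. Then
$\int NT_\Psi(0,\cdot)=\Tr(\Gamma h)$. Set
\[G:=P_+\Gamma P_+-P_-\Gamma P_-,\qquad\|u\|_G^2:=\langle u,Gu\rangle.\]
The anticommutation relations give $0\leq P_-+\Gamma\leq1$. Hence
$0\leq G\leq1$, and $(P_-+\Gamma)^2\leq P_-+\Gamma$, which reads
$\Gamma^2\leq G$ (compare \cite{bbhs}). Therefore
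\begin{equation}\label{eqG}
\|\Gamma u\|\leq\|u\|_G\leq\|u\|.
\end{equation}

\subsection{Wave packets}
For $y\in\R^d$ and $r>0$ let $\eta_{y,r}(x):=r^{-d/2}\eta((x-y)/r)$.
Conjugation by this unitary map turns $f$ into $f(y+r\,\cdot)$, the mass $m$
into $\mu:=mr$, and $\omega$ into $r^{-1}(|\xi|^2+\mu^2)^{1/2}$. It also maps
states to states. We will therefore prove local estimates at $(y,r)=(0,1)$,
for the mass $\mu$ and uniformly in $\mu\geq0$. We call this
\emph{working at unit scale}. Energies acquire a factor $r^{-1}$ when we scale
back.

Fix real radial functions $\chi,\tc\in\cS$ with spectra in
$\{1\leq|\xi|\leq2\}$ and $\{\frac12\leq|\xi|\leq3\}$ respectively, such that
the Fourier transform of $\tc$ has no zero in the first annulus. We normalize
both so that Calder\'on's formula holds:
\begin{equation}\label{eqcal}
\|F\|^2=\int_0^\infty\!\!\int_{\R^d}|\langle\chi_{y,r},F\rangle|^2\,
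\frac{dy\,dr}{r^{d+1}}.
\end{equation}
For vector-valued $F$ one sums over the functions $\chi^j$, equal to $\chi$
times the $j$-th basis vector.

\begin{defi}
A \emph{packet} is a function $\eta$, possibly vector-valued and depending on
$\mu$, whose Fourier transform is supported in $\{\frac12\leq|\xi|\leq3\}$ and
is bounded in every $C^k$ norm uniformly in $\mu$. It is \emph{narrow} if its
spectrum lies in $\{1\leq|\xi|\leq2\}$. In $\eta_{y,r}$ we always take
$\mu=mr$.
\end{defi}

\begin{lemma}\label{lemabs}
If $\eta$ is a narrow packet and $|\cdot|_*$ is a continuous seminorm on
$H^2$, then
\[\int|\eta_{y,r}|_*^2\,dy\leq C\sum_j\int|\tc^j_{y,r}|_*^2\,dy,\]
where $C$ depends only on $\eta$.
\end{lemma}
\begin{proof}
Dividing Fourier transforms, $\eta=\sum_jk_j*\tc^j$ with $k_j$ bounded in
$L^1$ uniformly in $\mu$. Apply the triangle inequality and Young's inequality.
\end{proof}

At unit scale, each multiplier $M\in\{R,R^*,RR^*,P_\pm\}$ is a polynomial in
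the unit vector $(\xi,\mu)/\omega$. Let $M_0$ be the value of this polynomial
at $(0,1)$. Then $|M-M_0|\leq C|\xi|/\omega$. The operators
\begin{equation}\label{eqops}
x_i,\qquad\Bigl(\frac{\omega}{1+\mu}\Bigr)^{s}\ (s\in\R),\qquad
(1+\mu)(M-M_0),\qquad(1+\mu)[M,x_i]
\end{equation}
map packets to packets and preserve narrowness. Note that $[M,x_i]$ is the
multiplier $-i\partial M/\partial\xi_i$.

\begin{lemma}\label{lemcom}
At unit scale, for every packet $\eta$ and scalar function $F$,
\[\frac{\|(1+\omega)F\eta\|}{1+\mu}+\|(1+\omega)[M,F]\eta\|
\leq C\|\jx^{-8}F\|_{H^1}.\]
\end{lemma}
\begin{proof}
The right-hand side dominates $\|F\eta\|_{H^1}$, and
$1+\omega\leq(1+\mu)(1+|\xi|)$. This bounds the first term. Next,
$[M,F]\eta=(M-M_0)F\eta-F(M-M_0)\eta$. For the first summand use
$(1+\omega)|M-M_0|\leq C(1+|\xi|)$. For the second, apply the bound just
proved to the packet $(1+\mu)(M-M_0)\eta$.
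\end{proof}

\section{Step 1: Freezing the weight}

In this section and the next, $f\geq0$, and either $d=2$ and $f\in H^{3/2}$,
or $d=3$ and $f$ is a Schwartz function. For almost every $y$ write
\[f(y+rx)=f_0+\ell\cdot x+g(x),\qquad f_0:=f(y),\quad\ell:=r\nabla f(y),\]
and define two functions of $(y,r)$:
\[\beta:=\|\jx^{-4}g\|_{H^{5/4}},\qquad
\delta:=\beta+\min\bigl(|\ell|,|\ell|^2/f_0\bigr).\]
The minimum is $|\ell|$ when $f_0=0$. Given $\theta\in(0,1]$, call $(y,r)$
\emph{good} if $|\ell|+\beta<\theta f_0$, and \emph{bad} otherwise. At a good
point,
\begin{equation}\label{eqgood}
\delta=\beta+\frac{|\ell|^2}{f_0}\geq\frac{|\ell|}{f_0}(|\ell|+\beta).
\end{equation}
At bad points we use the sign of $f$.

\begin{lemma}\label{lembad}
At a bad point, $f_0+|\ell|\leq C_\theta\beta$.
\end{lemma}
\begin{proof}
If $|\ell|<\theta f_0/2$, then $\beta>\theta f_0/2>|\ell|$. Otherwise
$f_0\leq2|\ell|/\theta$, and we may assume $\ell\neq0$. On the unit ball with
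center $-(2+2/\theta)\ell/|\ell|$ we have $f_0+\ell\cdot x\leq-|\ell|$. Since
$f\geq0$, we get $g\geq|\ell|$ on this ball, so $|\ell|\leq C_\theta\beta$.
\end{proof}

The estimate for $\beta$ below is a simple case of the description of Sobolev
spaces by polynomial approximation \cite{do}. The estimate for $\delta-\beta$
is a fractional relative of the inequalities of Lions and Villani \cite{lv}.

\begin{lemma}\label{lemdelta}
If $d=2$, then $\iint\delta^2r^{-4}dy\,dr\leq C\|f\|_{3/2}^2$. If $d=3$, then
$\int\delta^2dy\leq C_f\min(r^4,r^{5/2})$.
\end{lemma}
\begin{proof}
The $H^{5/4}$ norm of $\jx^{-4}(e^{ik\cdot x}-1-ik\cdot x)$ is at most
$C\min(|k|^2,|k|^{5/4})$. By Plancherel's theorem in $y$,
\begin{equation}\label{eqbeta}
\int\beta^2dy\leq C\int\min\bigl(|rk|^4,|rk|^{5/2}\bigr)|\hat f(k)|^2dk.
\end{equation}
Let $d=2$. Then \eqref{eqbeta} gives
$\iint\beta^2r^{-4}dy\,dr\leq C\|f\|^2_{3/2}$. Fix $y$ with
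$\nabla f(y)\neq0$ and let $r_0:=f(y)/|\nabla f(y)|$. For $r\geq r_0$ the point
$(y,r)$ is bad for $\theta=1$, so $|\ell|\leq C\beta$. If $r_0>0$, the
remaining scales contribute
\[\int_0^{r_0}\frac{|\ell|^4}{f_0^2}\frac{dr}{r^4}
=\frac{|\nabla f(y)|^2}{r_0}=\int_{r_0}^\infty|\ell|^2\frac{dr}{r^4}
\leq C\int_0^\infty\beta^2\frac{dr}{r^4}.\]
Integration in $y$ proves the first claim.

Let $d=3$, and let $S(y)$ be the maximum of $|\nabla^2f|$ on the unit ball
around $y$. Taylor's formula gives $0\leq f-s|\nabla f|+s^2S/2$ for
$0<s\leq1$, whence $|\nabla f|^2\leq Cf(f+S)$. So
$\int(\delta-\beta)^2dy\leq C_f\min(r^4,r^2)$, and \eqref{eqbeta} ends the
proof.
\end{proof}

\section{Step 2: The energy inequality}

Let $\Pi:=1-RR^*$, and let $K:=R^*fR-f=[R^*,f]R$, a real symmetric operator.
Decomposing $fR\re w$ along the range of $R$ and its complement, we rewrite
\eqref{eqH} as
\[H(z)=\|fw+K\re w\|^2+\|\Pi fR\re w\|^2.\]
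Define the functionals
\[A(\eta):=\langle\eta,fw+K\re w\rangle,\qquad
Y(\eta):=\langle\eta,\Pi fR\re w\rangle.\]
Since $R^*\Pi=0$, their components are
\begin{equation}\label{eqcomp}
\begin{gathered}
A(\eta)_-=\omega^{1/2}\bigl(f+\tfrac12K\bigr)\eta,\qquad
A(\eta)_+=\tfrac12\omega^{1/2}K\bar\eta,\\
Y(\eta)_\pm=\tfrac12\omega^{1/2}[R^*,f]\Pi\eta\quad\text{for real }\eta.
\end{gathered}
\end{equation}
By \eqref{eqcal},
\begin{equation}\label{eqHr}
H=\int_0^\infty H_r\frac{dr}r,\qquad
H_r:=\int\Bigl(|A(\tc_{y,r})|^2+\sum_j|Y(\chi^j_{y,r})|^2\Bigr)\frac{dy}{r^d}.
\end{equation}

\begin{prop}\label{propscale}
In every state, $\E H_r\geq-Cr^{-d-1}\int\delta^2dy$, where $C$ is independent
of $f$, $m$ and $r$.
\end{prop}
\begin{proof}
Work at unit scale, so $f=f_0+\ell\cdot x+g$. A real unit vector is orthogonal
to its derivatives, so $[R^*,x_i]R=0$ and $K=[R^*,g]R$. Lemma \ref{lemcom}
gives
\begin{equation}\label{eqK}
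\|\omega^{1/2}K\eta\|\leq C\beta
\end{equation}
for every packet $\eta$. By \eqref{eqwick} and \eqref{eqcomp},
\begin{equation}\label{eqA}
\E|A(\tc)|^2\geq\|\hat A(\tc)\Psi\|^2-C\beta^2.
\end{equation}

Fix $j$ and set $\eta_i:=\frac12[R^*,x_i]\Pi\chi^j$. By \eqref{eqops},
$(1+\mu)\eta_i$ is a narrow packet. Lemma \ref{lemcom} shows that the vector
$u:=Y(\chi^j)_\pm$ satisfies
\begin{equation}\label{equ}
\Bigl\|u-\sum_i\ell_i\omega^{1/2}\eta_i\Bigr\|\leq C\beta,\qquad
\|u\|\leq C(|\ell|+\beta).
\end{equation}
Let $\alpha^2:=\sum_i\|\hat A(\eta_i)\Psi\|^2$. We claim that
\begin{equation}\label{eqY}
\E|Y(\chi^j)|^2\geq-C\theta^2\alpha^2-C_\theta\delta^2,
\end{equation}
with $C$ independent of $\theta$. At a bad point this follows from
$\E|Y(\chi^j)|^2\geq-\|u\|^2$, \eqref{equ} and Lemma \ref{lembad}.

At a good point, set $X:=f_0^{-1}\sum_i\ell_iA(\eta_i)$. Then
\[X_-=\sum_i\ell_i\omega^{1/2}\eta_i
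+\sum_i\frac{\ell_i}{f_0}\,\omega^{1/2}
\bigl(\ell\cdot x+g+\tfrac12K\bigr)\eta_i.\]
By Lemma \ref{lemcom} and \eqref{eqK}, the second sum has norm at most
$C|\ell|(|\ell|+\beta)/f_0$. With \eqref{eqgood} and \eqref{equ} we obtain
\begin{align*}
\|X_--u\|&\leq C\delta,&\|X_-\|&\leq C(|\ell|+\beta),\\
\|X_+\|&\leq C\beta|\ell|/f_0,&\|\hat X\Psi\|&\leq\alpha|\ell|/f_0.
\end{align*}
Lemma \ref{lemunc} and \eqref{eqgood} now give
$\E|Y(\chi^j)|^2\geq-C(\delta^2+\alpha\delta+\theta^2\alpha^2)$, which implies
\eqref{eqY}.

Scale \eqref{eqA} and \eqref{eqY} back and integrate in $y$. The packets
$\eta_i$ do not depend on $y$, so Lemma \ref{lemabs} applies to them with the
seminorm $\|\hat A(\cdot)\Psi\|$. If $\theta$ is a small enough absolute
constant, the terms $C\theta^2\alpha^2$ are absorbed by the positive term in
\eqref{eqA}.
\end{proof}

For $d=2$, Proposition \ref{propscale}, \eqref{eqHr} and Lemma \ref{lemdelta}
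give $\E H\geq-C\|f\|_{3/2}^2$. This is the upper bound on $Q(N)$ for the
scalar field.

\section{Step 3: States with negative energy}\label{secpairs}

Now we only assume $0\leq N\in L^1$ and $N\neq0$. As in \cite{he,fhr}, we
superpose the vacuum with pairs of particles. We do so independently in many
modes.

\begin{lemma}\label{lempair}
Let $B$ be a real quadratic form on $\cS$, and let $e_1,\dots,e_n\in\cS$ be
orthonormal. Write
$B(\zeta e_j)=\frac12E_j|\zeta|^2+\sqrt2\re(b_j\zeta^2)$ for $\zeta\in\C$, and
let $M_j>0$ satisfy $|E_j|,|b_j|\leq M_j$. Then some state built from the $e_j$
has $\E B\leq-\frac12\sum_j|b_j|^2/M_j$.
\end{lemma}
\begin{proof}
Take
\[\Psi:=\prod_j\Bigl(\cos t_j+e^{i\varphi_j}\sin t_j\,
\frac{a^*(e_j)^2}{\sqrt2}\Bigr)\Omega.\]
Each mode contains an even number of particles, so the terms which couple two
different modes have zero expectation. Thus
\begin{equation}\label{eqpair}
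\E B=\sum_j\bigl(E_j\sin^2t_j+2\re(e^{i\varphi_j}b_j)\sin t_j\cos t_j\bigr).
\end{equation}
Choose $e^{i\varphi_j}b_j=-|b_j|$ and $t_j\in[0,\pi/6]$ with
$\sin t_j=|b_j|/2M_j$.
\end{proof}

Let $\nu\geq0$ be a smooth even function, positive exactly on the two open unit
balls with centers $\pm(2,0,\dots,0)$. Define a real even function $e\in\cS$ by
\[\hat e(\xi):=\nu(\xi)\Bigl(\sum_{k\in\Z^d}\nu(\xi+k)^2\Bigr)^{-1/2}.\]
The sum is positive because $d\leq3$. The translates of $e$ by $2\pi\Z^d$ are
orthonormal, and the dilates of $e$ by powers of $4$ have disjoint spectra.
So for any $\rho>0$ and $y_0\in\R^d$, the functions
\begin{equation}\label{eqons}
e_{y,r},\qquad r\in\rho4^{\Z},\quad y\in r(y_0+2\pi\Z^d)
\end{equation}
are orthonormal.

At unit scale, set
\[v:=e^{-is\omega}\omega^{1/2}e,\qquad
\Xi_{\mu,s}:=2^{-3/2}(Rv\cdot Rv-v^2),\]
where the product is complex bilinear. This is a smooth family of even Schwartz
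functions with integral zero. By \eqref{eqH}, the coefficient $b$ of the mode
$e_{y,r}$ in the energy at time $t$ is
\begin{equation}\label{eqb}
b=r^{-1}\int N(y+rx)\,\Xi_{mr,t/r}(x)\,dx.
\end{equation}
The same formula, with $|Rv|^2+|v|^2$ in place of $\Xi$, gives $E$. Plancherel's
theorem and the identity $R^*\partial R/\partial\xi_i=0$ yield
\begin{equation}\label{eqmom}
\int x_ix_j\Xi_{0,0}\,dx=2^{-3/2}\int
\frac{|\xi|^2\delta_{ij}-\xi_i\xi_j}{|\xi|^3}\,\hat e(\xi)^2d\xi.
\end{equation}

Let now $d=2$, $t=0$ and $\Xi_\mu:=\Xi_{\mu,0}$. Since $|\xi_2|<|\xi_1|$ on
the spectrum of $e$, \eqref{eqmom} shows that
\begin{equation}\label{eqnondeg}
\int(x_1^2-x_2^2)\,\Xi_0\,dx\neq0.
\end{equation}
Put $W:=\jx^{-10}$, and for a convolution kernel $F$ write
$F_r(x):=r^{-2}F(x/r)$. For $mr\leq1$ both $|E|$ and $|b|$ are at most
$Cr^{-1}(N*W_r)(y)$. Let $L>0$ satisfy $mL\leq1$. Apply Lemma \ref{lempair} to
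the finite subsets of \eqref{eqons} with $r\leq L$, and to their images under a
rotation $O$. Averaging over $y_0\in[0,2\pi)^2$, $\log\rho\in[0,\log4)$ and
$O$, we get $Q(N)\geq cJ_L$, where
\begin{equation}\label{eqJ}
J_L:=\int_0^L\!\!\int_{SO(2)}\int_{\R^2}
\frac{\bigl|\int N(y+rOx)\Xi_{mr}(x)dx\bigr|^2}{(N*W_r)(y)}\,
dy\,dO\,\frac{dr}{r^4}.
\end{equation}

\section{Step 4: Recovering the Sobolev norm}

The next statement will serve for both fields.

\begin{prop}\label{proprec}
Let $\Xi_\mu$, $0\leq\mu\leq1$, be any smooth family of Schwartz functions on
$\R^2$. Assume that $\int(x_1^2-x_2^2)\Xi_0$ and $\int x_1x_2\Xi_0$ are not
both zero. There are $\mu_0\in(0,1]$ and $C$ such that, whenever
$0\leq N\in L^1$, $N\neq0$ and $mL\leq\mu_0$,
\[\|\sqrt N\|_{3/2}^2\leq C\Bigl(J_L+L^{-3}\int N\Bigr).\]
\end{prop}

Set $\partial:=\partial_1+i\partial_2$, so that $\partial\bar\partial=\Delta$.
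For a positive function $u$ write $\|F\|_u^2:=\int|F|^2/u$. We begin with an
integration by parts, of the kind used for fourth order diffusion equations
\cite{jm}.

\begin{lemma}\label{lemparts}
Let $u\in L^1(\R^2)$ be smooth and positive, with every derivative bounded by a
multiple of $u$. Then
\[\|\Delta\sqrt u\|\leq C\|\Delta u\|_u,\qquad
\int u(\Delta\log u)^2\leq C\|\Delta u\|_u\|\partial^2u\|_u.\]
\end{lemma}
\begin{proof}
With $v:=\sqrt u$, set
\[V_1:=\Delta v,\quad V_2:=|\nabla v|^2/v,\quad Z_1:=\partial^2v,\quad
Z_2:=(\partial v)^2/v.\]
Then $\|Z_i\|=\|V_i\|$, and
\[\Delta u=2v(V_1+V_2),\quad v\Delta\log u=2(V_1-V_2),\quad
\partial^2u=2v(Z_1+Z_2).\]
One integration by parts gives
$\langle Z_1,Z_2\rangle=\|V_2\|^2-2\langle V_1,V_2\rangle$. Hence
\begin{align*}
\|V_1+V_2\|^2&=\|V_1\|^2+2\|V_2\|^2-\langle Z_1,Z_2\rangle
\geq\tfrac78\|V_1\|^2,\\
\|V_1-V_2\|^2&=\langle Z_1,Z_1+Z_2\rangle\leq\|V_1\|\|Z_1+Z_2\|.\qedhere
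\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{proprec}]
We first show that $J_L$ controls the trace-free Hessian of a smoothing of $N$.
Conjugating $\Xi_\mu$ does not change $J_L$, so we may assume
$\int(x_1-ix_2)^2\Xi_0\neq0$. Let $\Theta^\mu$ be the component of
$\Xi_\mu(-x)$ which transforms under rotations like $(x_1+ix_2)^2$. It is an
average of rotated copies of $\Xi_\mu(-x)$ against a character. Its Fourier
transform is even on the $k_1$-axis and vanishes at $0$. By Whitney's theorem
on even functions \cite{wh}, it has the form $(k_1+ik_2)^2\vartheta(k,\mu)$
with $\vartheta$ smooth, and our assumption means that $\vartheta(0,0)\neq0$.
Choose $k_0,\mu_0>0$ so that $\vartheta\neq0$ for $|k|\leq2k_0$ and
$\mu\leq\mu_0$.

Let $\cK$ be the space of functions with spectrum in $\{|k|\leq k_0\}$ which
are $O(\jx^{-7})$. It is stable under differentiation and conjugation. Dividing
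a cut-off function by $\vartheta$, we find a bounded family of Schwartz
functions $\zeta^\mu$ such that $\partial^2F=\Theta^\mu*\zeta^\mu*F$ for all
$F\in\cK$ and $\mu\leq\mu_0$.

Let $\Phi$ be the convolution of $W$ with a non-negative radial Schwartz
function in $\cK$, normalized by $\int\Phi=1$. Then $\Phi$ is comparable to
$W$, and its derivatives are $O(\jx^{-11})$. For $0<r\leq L$ set
$u=u(r):=N*\Phi_r$. For every $n\geq0$,
\begin{equation}\label{eqharn}
r^n|\nabla^nu|+r^{n+1}|\partial_r\nabla^nu|\leq C_nu.
\end{equation}
These bounds justify the differentiations and integrations by parts below. Put
\[B:=N*\Theta^{mr}_r,\qquad q(r):=r^{-4}\|B\|_u^2,\qquad
p(r):=\|\Delta u\|_u^2.\]
By the Cauchy-Schwarz inequality on $SO(2)$, $\int_0^Lq\,dr\leq CJ_L$.

For $F\in\cK$, the function $F':=\zeta^{mr}*F$ is uniformly $O(\jx^{-7})$, so
$|F'|^2/W$ is integrable. Moreover
\[|B*F'_r|^2\leq\Bigl(\frac{|B|^2}u*\Bigl(\frac{|F'|^2}W\Bigr)_r\Bigr)(u*W_r),
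\qquad u*W_r\leq Cu.\]
Therefore
\begin{equation}\label{eqF}
\|N*(\partial^2F)_r\|_u^2\leq C_F\,r^4q,
\end{equation}
and by conjugation the same holds for $\bar\partial^2F$. Each monomial of
degree three in $\partial,\bar\partial$ contains $\partial^2$ or
$\bar\partial^2$. So \eqref{eqF} also holds with $\partial^2F$ replaced by any
derivative of $F$ of order at least three.

Let $\sigma$ be the radial function vanishing at infinity with
$\nabla\sigma=-x\Phi$. Then $\sigma=O(\jx^{-8})$, $\sigma\in\cK$, and
$r\partial_ru=N*(\Delta\sigma)_r$. With $c_0:=\int\sigma$, the function
$\sigma-c_0\Phi$ is the divergence of the gradient field
\[\frac{x}{2\pi|x|^2}\int_{|x'|<|x|}(\sigma-c_0\Phi)\,dx',\]
whose components belong to $\cK$. Applying \eqref{eqF} to the kernels
$\partial^2\Phi$, $\nabla\Delta\Phi$, $\Delta^2\sigma$ and
$\Delta(\sigma-c_0\Phi)$, we get
\begin{equation}\label{eqfour}
\begin{split}
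\|\partial^2u\|_u&+\|r\nabla\Delta u\|_u+\|r\partial_r\Delta u\|_u\\
&+\|r^{-1}\partial_ru-c_0\Delta u\|_u\leq Cq^{1/2}.
\end{split}
\end{equation}

Next we recover the Laplacian, by comparing different scales. Set
\[I_1:=r^2\int\frac{(\Delta u)^3}{u^2},\qquad
I_2:=r^2\int\frac{(\Delta u)^2|\nabla u|^2}{u^3}.\]
By \eqref{eqharn} and \eqref{eqfour},
\begin{align*}
rp'&=2\int\frac{\Delta u\;r\partial_r\Delta u}u
-\int\frac{(\Delta u)^2\,r\partial_ru}{u^2}=-c_0I_1+O(\sqrt{pq}),\\
I_1&=2I_2-2r^2\int\frac{\Delta u\,\nabla\Delta u\cdot\nabla u}{u^2}
=2I_2+O(\sqrt{pq}).
\end{align*}
On the other hand, \eqref{eqharn}, \eqref{eqfour} and Lemma \ref{lemparts} give
\[I_1-I_2=\int\frac{r^2\Delta u}{u}\,\Delta u\,\Delta\log u
=O(p^{3/4}q^{1/4}).\]
Eliminating $I_1$ and $I_2$ and using Young's inequality, we find
$|rp'|\leq p/2+Cq$. For $0<\epsilon<L$,
\[\int_\epsilon^Lp\,dr\leq Lp(L)-\int_\epsilon^Lrp'\,dr
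\leq Lp(L)+\frac12\int_\epsilon^Lp\,dr+C\int_0^Lq\,dr.\]
Since $p(L)\leq CL^{-4}\int N$ by \eqref{eqharn}, we conclude that
\begin{equation}\label{eqpq}
\int_0^L(p+q)\,dr\leq C\Bigl(J_L+L^{-3}\int N\Bigr).
\end{equation}

Finally let $v(r):=\sqrt{u(r)}$ and $f:=\sqrt N$. As
$\|v(r)-f\|^2\leq\|u(r)-N\|_{L^1}$, we have $v(r)\to f$ in $L^2$ when $r\to0$.
By Lemma \ref{lemparts} and \eqref{eqfour},
\begin{equation}\label{eqv}
\|\Delta v\|^2+r^{-2}\|\partial_rv\|^2\leq C(p+q).
\end{equation}
We may assume $J_L<\infty$. Then for almost every $k$ and $r$,
\[|\hat f(k)|^2\leq2|\hat v(r,k)|^2
+r^3\int_0^L|\partial_s\hat v(s,k)|^2\frac{ds}{s^2}.\]
For $|k|\geq1/L$, multiply by $|k|^4$ and integrate over $0<r<1/|k|$, and then
over $k$. By \eqref{eqv} and \eqref{eqpq} this bounds
$\int_{|k|\geq1/L}|k|^3|\hat f|^2$ as required. The other frequencies
contribute at most $L^{-3}\int N$.
\end{proof}

For the scalar field the hypothesis holds by \eqref{eqnondeg}, and
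$J_L\leq CQ(N)$. Taking $L=\mu_0/m$, or letting $L\to\infty$ if $m=0$, we
complete the proof of Theorem \ref{thmain} in this case.

\section{The Dirac field}

\begin{proof}[Proof of Theorem \ref{thmain} for the Dirac field]
Let $0\leq f\in H^{3/2}$. Split $\Gamma$ into its four blocks with respect to
$P_\pm$. On the diagonal blocks use $h=fDf$ and
$\pm D=\omega-2\omega P_\mp$. This gives
\[\Tr(\Gamma h)=\Tr(Gf\omega f)-2\sum_\pm\Tr(P_\pm GP_\pm f\omega P_\mp f)
+2\re\Tr(\Gamma P_-hP_+).\]
By \eqref{eqcal} and \eqref{eqG}, $\Tr(\Gamma h)$ is at least the integral
against $r^{-3}dy\,dr$ of
\begin{equation}\label{eqloc}
\sum_j\Bigl(\|f\omega^{1/2}\tc^j\|_G^2-2\sum_\pm\|u^j_\pm\|_G^2
-2\|\chi^j\|_G\|P_-hP_+\chi^j\|\Bigr).
\end{equation}
Here $u_\pm^j:=[P_\pm,f]\omega^{1/2}P_\mp\chi^j$, and we have omitted the
subscripts $y,r$ on $\chi^j$ and $\tc^j$.

Work at unit scale. By \eqref{eqops}, the functions
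$\eta^j_{i,\pm}:=[P_\pm,x_i]\omega^{1/2}P_\mp\chi^j$ are narrow packets. Since
$\omega\geq\mu$, Lemma \ref{lemcom} gives
\begin{equation}\label{equd}
\Bigl\|u_\pm^j-\sum_i\ell_i\eta^j_{i,\pm}\Bigr\|\leq C\beta.
\end{equation}
For the last term in \eqref{eqloc} we use the first expression in \eqref{eqh}:
\begin{equation}\label{eqoff}
2P_-hP_+=P_-[N,\omega]P_+=\bigl([P_-,N]\omega-\omega[P_-,N]\bigr)P_+.
\end{equation}
This is linear in $N$. It vanishes for affine $N$, because $[x_i,\omega]$ is a
scalar multiplier. So we may replace $N$ by $2f_0g+(\ell\cdot x+g)^2$. As
$H^{5/4}(\R^2)$ is an algebra, Lemma \ref{lemcom} yields
\begin{equation}\label{eqoffb}
\|P_-hP_+\chi^j\|\leq C\bigl(f_0\beta+(|\ell|+\beta)^2\bigr).
\end{equation}

At a bad point, \eqref{eqG}, \eqref{equd}, \eqref{eqoffb} and Lemma
\ref{lembad} bound the negative terms in \eqref{eqloc} by $C_\theta\beta^2$ in
absolute value.

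At a good point, let $\alpha$ be the sum of $\|f\eta\|_G$ as $\eta$ runs
through the packets $\chi^j$, $x_i\chi^j$ and $\eta^j_{i,\pm}$. For each of
them, \eqref{eqG} gives $f_0\|\eta\|_G\leq\alpha+C(|\ell|+\beta)$. By
\eqref{equd} and \eqref{eqgood},
\[\|u^j_\pm\|_G\leq C(\theta\alpha+\delta).\]
For $\chi^j$ we need one more order of accuracy. The identity
\[f_0=(f-g)\Bigl(1-\frac{\ell\cdot x}{f_0}\Bigr)+\frac{(\ell\cdot x)^2}{f_0}\]
shows that $f_0\|\chi^j\|_G\leq C(\alpha+\delta)$, while \eqref{eqoffb} is at
most $Cf_0\delta$.

Thus at every point the negative terms in \eqref{eqloc} add up to at least
$-C\theta^2\alpha^2-C_\theta\delta^2$. Each packet in the definition of
$\alpha$ is $\omega^{1/2}$ applied to a narrow packet. Scale back, integrate in
$y$, and use Lemma \ref{lemabs} with the seminorm $\|f\omega^{1/2}\cdot\|_G$.
For small $\theta$, the first term of \eqref{eqloc} absorbs
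$C\theta^2\alpha^2$. By Lemma \ref{lemdelta},
\[\Tr(\Gamma h)\geq-C\iint\delta^2\,\frac{dy\,dr}{r^4}\geq-C\|f\|_{3/2}^2.\]

For the converse let $0\leq N\in L^1$, $N\neq0$. At unit scale, let
$s_\pm(\xi)$ be the unit vector obtained by normalizing $P_\pm(\xi)(1,0)^t$,
and define $e^\pm$ by $\hat e^\pm:=\hat e\,s_\pm$. The functions $e^\pm_{y,r}$,
with $(y,r)$ as in \eqref{eqons}, are orthonormal. For finitely many $(y,r)$,
replace the filled mode $e^-_{y,r}$ of the vacuum by
$\cos t\,e^-_{y,r}+e^{i\varphi}\sin t\,e^+_{y,r}$. In the resulting state,
$\Tr(\Gamma h)$ is given by \eqref{eqpair}, with
\[E=\langle e^+_{y,r},he^+_{y,r}\rangle-\langle e^-_{y,r},he^-_{y,r}\rangle,
\qquad b=\langle e^-_{y,r},he^+_{y,r}\rangle,\]
where $h$ is understood as a form. Again $|E|,|b|\leq Cr^{-1}(N*W_r)(y)$ for
$mr\leq1$, and \eqref{eqb} holds at time zero with
\[\Xi_\mu:=\tfrac12\bigl(\langle e^-,\omega e^+\rangle_{\C^2}
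-\langle\omega e^-,e^+\rangle_{\C^2}\bigr).\]
Rotations lift to unitary operators which commute with $D$. So the averaging
argument of Section \ref{secpairs} gives $Q(N)\geq cJ_L$ for this family.

It remains to check the hypothesis of Proposition \ref{proprec}. For $\mu=0$ we
have $s_\pm=2^{-1/2}(1,\pm e^{i\arg\xi})^t$, so
$\langle s_-,\partial_js_+\rangle=-\frac i2\partial_j\arg\xi$. On the Fourier
side, $[x_1x_2,\omega]$ equals
$-(\partial_1\omega)\partial_2-(\partial_2\omega)\partial_1$ plus a scalar
multiplier. Since $s_-\perp s_+$, \eqref{eqoff} gives
\[\int x_1x_2\Xi_0\,dx=\tfrac12\langle e^-,[x_1x_2,\omega]e^+\rangle
=\frac i4\int\frac{\xi_1^2-\xi_2^2}{|\xi|^3}\,\hat e(\xi)^2d\xi\neq0.\]
We conclude as for the scalar field.
\end{proof}

\section{Four spacetime dimensions}

\begin{proof}[Proof of Theorem \ref{thfour}]
We start with the upper bounds. Let $\Lambda\geq2+m$. By Proposition
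\ref{propscale} and Lemma \ref{lemdelta},
\[\int_{\Lambda^{-2}}^\infty\E H_r\frac{dr}r
\geq-C\int_{\Lambda^{-2}}^\infty\min(r^4,r^{5/2})\frac{dr}{r^5}
\geq-C\log\Lambda\]
in every state, and therefore at every time. By \eqref{eqHr}, the rest of $H$
is an integral of squares $|X|^2$, where $X$ is $A(\tc_{y,r})$ or
$Y(\chi^j_{y,r})$ with $r<\Lambda^{-2}$.

If the momenta in $\Psi$ are at most $\Lambda$, then $\E|X|^2$ does not change
when we apply to $X_\pm$ the multiplier
$\kappa:=\mathbf 1_{|\xi|\leq\Lambda}$. So $\E|X|^2\geq-\|\kappa X_+\|^2$.

For the time average we use the argument of Fewster and Eveson \cite{fe}. Let
$\gamma_\Lambda(t):=\Lambda^{1/2}\gamma(\Lambda t)$ and
$X_t(z):=X(e^{-it\omega}z)$. By Plancherel's theorem,
\[\int\gamma_\Lambda^2|X_t|^2dt=\int|X^s|^2ds,\qquad
X^s:=\frac1{\sqrt{2\pi}}\int\gamma_\Lambda(t)e^{ist}X_t\,dt.\]
Here $X^s_-=\hat\gamma_\Lambda(s-\omega)X_-$ and
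$X^s_+=\hat\gamma_\Lambda(-s-\omega)X_+$. Use the first equality in
\eqref{eqwick} for $s>0$ and the second one for $s<0$. We get
\begin{equation}\label{eqkappa}
\int\gamma_\Lambda^2\,\E|X_t|^2dt
\geq-\|\kappa^{1/2}X_+\|^2-\|\kappa^{1/2}X_-\|^2,
\end{equation}
where now $\kappa:=\int_{\omega/\Lambda}^\infty|\hat\gamma|^2$.

In both cases $\kappa\leq C_n(1+|\xi|/\Lambda)^{-n}$ for all $n$. By
\eqref{eqcomp}, $X_\pm$ is a sum of terms $\omega^{1/2}M_1fM_2\eta_{y,r}$,
where $M_1,M_2$ are bounded multipliers and $\eta$ is $\tc$ or $\chi^j$. The
spectrum of $\eta_{y,r}$ lies in $\{|\xi|\geq\Lambda^2/2\}$. So by
\eqref{eqcal}, the total loss from the scales $r<\Lambda^{-2}$ is bounded by a
sum of squared Hilbert-Schmidt norms, and this is at most
\[C\int\kappa(\xi)\omega(\xi)\int_{|\xi'|\geq\Lambda^2/2}
|\hat f(\xi-\xi')|^2d\xi'\,d\xi.\]
On the domain of integration either $|\xi|\geq\Lambda^2/4$ or
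$|\xi-\xi'|\geq\Lambda^2/4$, so the integral tends to $0$ as
$\Lambda\to\infty$. Hence $Q_\Lambda,Q'_\Lambda\leq C\log\Lambda$.

For the lower bounds, let $(a_{ij})$ be the matrix \eqref{eqmom}. It is
positive definite, so the Schwartz function
$\sum a_{ij}\partial_i\partial_jN$ is not identically zero. Choose a ball $U$
on which it stays away from zero. Since $\Xi_{\mu,s}$ is even and has integral
zero, Taylor's formula in \eqref{eqb} gives
\[b=\frac r2\Bigl(\sum a_{ij}\partial_i\partial_jN(y)+O(r+|t|/r)\Bigr)\]
for $|t|\leq r\leq1$. Also $|E|,|b|\leq C/r$, because $N$ is bounded.

Take the modes \eqref{eqons} with $y\in U$ and $C_1/\Lambda\leq r\leq1/C_1$,
for a large fixed $C_1$. Their momenta are at most $\Lambda$. They satisfy
$|b|\geq cr$, both at $t=0$ and after averaging $b$ against
$\gamma_\Lambda^2$. By Lemma \ref{lempair}, each of them lowers the energy by
at least $cr^3$. There are at least $cr^{-3}$ modes at each scale $r$, and at
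least $c\log\Lambda$ scales.
\end{proof}

\section{Possible extensions}

We have not determined the best constants in Theorem \ref{thmain}, nor shown
that the ratio $Q_\Lambda/Q'_\Lambda$ in Theorem \ref{thfour} has a limit. Our
arguments are restricted to flat time slices. On a slice with non-zero second
fundamental form, Helfer \cite{he} finds a stronger divergence for $d=3$, so
one should not expect Theorem \ref{thmain} to hold on arbitrary spacelike
surfaces.

For $d=1$, Flanagan's bound extends to unitary conformal field theories
\cite{fh}. It is natural to ask whether the massless case of Theorem
\ref{thmain} extends in the same way. Our proof depends on the energy density
being quadratic in a free field, and it leaves this question open.

\end{document}
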